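# A short proof of the characterization of bi-embeddability spectra of linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A countable scattered linear order is bi-embeddable with an $X$-computable order exactly when its Hausdorff rank is an $X$-computable ordinal. This theorem, due to Montalbán and relativized by Fokina, Rossegger and San Mauro, determines the bi-embeddability spectra of all countable linear orders. We give a short proof based on one explicit recursion, which lists a cofinal family among the orders of bounded rank that omit finitely many given orders. The proof quotes only Spector's boundedness theorem and the Galvin–Prikry theorem.

## 1. The theorem and its history

All orders are countable and linear. Write $A\preceq B$ if $A$ embeds in $B$. Write $A\approx B$, and call $A$ and $B$ *equimorphic* or *bi-embeddable*, if each embeds in the other. An order is *scattered* if $\mathbb Q$ does not embed in it.

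On an order $L$, let $\sim_0$ be equality. Let $x\sim_{\beta+1}y$ if the interval between $x$ and $y$ meets only finitely many $\sim_\beta$-classes, and take unions at limit ordinals. All classes are convex. The *Hausdorff rank* $r(L)$ of a scattered order is the least $\alpha$ for which $L/{\sim_\alpha}$ is finite. Let $\omega_1^X$ be the least ordinal with no $X$-computable copy.

Let $\mathrm{DgSp}_\approx(L)$ be the set of Turing degrees that compute an order equimorphic to $L$. Define $\mathrm{DgSp}_\cong(L)$ in the same way for isomorphism. For infinite orders, these are also the sets of exact degrees of such copies. Indeed, an $X$-computable order on $\omega$ can be relabelled within each pair $\{2n,2n+1\}$ so that $2n$ comes first exactly when $n\in X$.

**Theorem.** *For a scattered order $L$ and any $X\subseteq\omega$, the following are equivalent.*

- (a) *$L$ is equimorphic to an $X$-computable order.*
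- (b) *$L$ is equimorphic to an order hyperarithmetic in $X$.*
- (c) *$r(L)<\omega_1^X$.*

A non-scattered order is equimorphic to $\mathbb Q$, since every countable order embeds in $\mathbb Q$. Hence every order hyperarithmetic in $X$ is equimorphic to an $X$-computable one, and

$$
\mathrm{DgSp}_\approx(L)=
\begin{cases}
\mathrm{DgSp}_\cong(r(L)) & \text{if $L$ is scattered},\\
\text{all degrees} & \text{otherwise.}
\end{cases}
$$

This is the characterization in [FRS, Section 3, Theorems 7 and 8 and Corollary 9].

### Previous proofs

Montalbán [M1] proved the theorem for $X=\emptyset$. The proof in [FRS] consists of observing that his argument, described there as "involved", relativizes. Later general theorems [M3, M4] give such conclusions for oracles on a cone. I know of no earlier proof for every oracle other than that of [M1].

That proof represents indecomposable orders by signed trees. It uses Laver's well-quasi-ordering theorem [L] to describe downward closed sets of trees by finitely many excluded trees. It then analyses these descriptions effectively, far enough to obtain a computable presentation of the embeddability ordering on equimorphism types of bounded rank.

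### What is new

We show that this effective analysis is unnecessary. It is replaced by the recursion $(*)$ in Lemma 3, whose verification takes two short paragraphs. The resulting algorithm only reads labels of given trees and compares elements of a given well-order. It never decides whether one order embeds in another, computes a rank, or removes a redundant description. We do not obtain Montalbán's additional result on presenting the embeddability ordering, which the theorem does not need.

The other ingredients are known, and we include their proofs. The terms of Section 2 and Lemmas 1 and 5 come from the work of Laver and Montalbán. The use of finitely many excluded terms is Montalbán's idea [M1, M2]. Lemma 2 is a case of Laver's theorem, which [M1] quotes and which we prove in Section 5.

We use two classical results.

**Boundedness** (Spector [Sp]; see [Sa]). A well-founded relation on a subset of $\omega$ that is hyperarithmetic in $X$ has rank less than $\omega_1^X$.

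**Galvin–Prikry** [GP]. For every Borel colouring of the infinite subsets of $\omega$ with finitely many colours, there is an infinite set all of whose infinite subsets have the same colour.

## 2. Terms

Fix a computable $\pi:\omega\to\omega$ that takes every value infinitely often. *Terms*, and the orders they denote, are defined inductively.

- The symbol $1$ is a term of height $0$. It denotes a point and has no sign.
- If $A_0,A_1,\dots$ are terms and $\varepsilon\in\{+,-\}$, then $\varepsilon\langle A_n\rangle$ is a term. It has *sign* $\varepsilon$, *children* $A_n$, and *height* $\sup_n(\mathrm{ht}(A_n)+1)$. It denotes
$$
A_{\pi(0)}+A_{\pi(1)}+\cdots\quad\text{if }\varepsilon=+,\qquad
\cdots+A_{\pi(1)}+A_{\pi(0)}\quad\text{if }\varepsilon=-.
$$

We use the same letter for a term and its order. The term $1$ embeds in every term, and all other terms are infinite.

A term is thus a well-founded subtree of $\omega^{<\omega}$ with labels in $\{1,+,-\}$. Call it *$X$-computable* if this labelled tree is $X$-computable. Its order then has an $X$-computable copy. The points are the sequences $(n_1,\dots,n_l)$ for which $(\pi(n_1),\dots,\pi(n_l))$ is a leaf. Two points are compared at their first difference, in the direction given by the sign at that node.

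The *$\varepsilon$-parts* of a term $B$ are its children if $B$ has sign $\varepsilon$. Otherwise its only $\varepsilon$-part is $B$ itself.

**Lemma 1.** *A term $B$ embeds in $A=\varepsilon\langle A_n\rangle$ if and only if every $\varepsilon$-part of $B$ embeds in some $A_n$.*

*Proof.* By symmetry, assume $\varepsilon=+$. The "if" direction is immediate unless $B$ has sign $+$. In that case, embed the summands of $B$ in successively later summands of $A$. This is possible because each $A_n$ recurs infinitely often.

The same placement shows that a term of sign $+$ embeds in each of its nonempty final segments, and a term of sign $-$ in each of its nonempty initial segments. So a term that embeds in a finite sum embeds in one summand, namely the last or the first that meets its image. In particular, a term that embeds in $A$ with image bounded above embeds in some $A_n$.

Now let $f:B\to A$ be an embedding. If $B$ has sign $+$, the image of each of its summands is bounded above. Otherwise, pick $b\in B$. Then $B$ embeds in $\{x\in B:x\le b\}$, whose image is bounded by $f(b)$. In both cases every $+$-part of $B$ embeds in some $A_n$. ∎

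**Lemma 2** (Laver). *For every sequence of terms $T_0,T_1,\dots$ there are $i<j$ with $T_i\preceq T_j$.*

The proof is in Section 5. Say that an order *omits* a collection $F$ if no member of $F$ embeds in it. Lemma 2 has two standard consequences.

**(W1)** *Every set $S$ of terms has a finite subset $F$ such that no member of $S$ omits $F$.* Otherwise we could successively choose terms in $S$, each omitting all the earlier ones.

**(W2)** *In a sequence of terms, all but finitely many entries embed in infinitely many entries.* Otherwise a sufficiently sparse subsequence of the exceptional entries would contradict Lemma 2.

## 3. The construction

**Lemma 3.** *Let $0<\alpha<\omega_1^X$, let $\varepsilon$ be a sign, and let $F$ be a finite, possibly empty, tuple of $X$-computable terms other than $1$. There is an $X$-computable term $U(\alpha,\varepsilon,F)$ of sign $\varepsilon$ such that:*

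- (i) *each of its children has height less than $\alpha$ and omits $F$;*
- (ii) *each term of height less than $\alpha$ that omits $F$ embeds in one of its children.*

*Proof.* For a sign $\delta$, a *$\delta$-choice from $F$* is a tuple obtained by replacing each entry of $F$ by one of its $\delta$-parts other than $1$. By recursion on $\alpha$, let $U(\alpha,\varepsilon,F)$ be the term of sign $\varepsilon$ whose children are

$$
1\quad\text{and all}\quad U(\beta,\delta,G),\quad\text{where } 0<\beta<\alpha,\ \ \delta\in\{+,-\},\ \ G\text{ is a $\delta$-choice from }F. \tag{$*$}
$$

We verify (i) and (ii) by induction on $\alpha$. The order and multiplicity in which children are listed do not matter for this.

(i) The child $1$ omits $F$ because the entries of $F$ are infinite. Consider a child $V=U(\beta,\delta,G)$. By induction, the children of $V$ have height less than $\beta$ and omit $G$. So $\mathrm{ht}(V)\le\beta<\alpha$, and every entry of $F$ has a $\delta$-part that embeds in no child of $V$. By Lemma 1, $V$ omits $F$.

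(ii) The term $1$ is a child. Suppose $A=\delta\langle A_n\rangle$ has height $\beta<\alpha$ and omits $F$. By Lemma 1, each entry of $F$ has a $\delta$-part that embeds in no $A_n$. Such a part cannot be $1$, so these parts form a $\delta$-choice $G$. Each $A_n$ has height less than $\beta$ and omits $G$, so by induction it embeds in a child of $U(\beta,\delta,G)$. By Lemma 1, $A\preceq U(\beta,\delta,G)$.

It remains to list the children computably. Name the ordinals up to the initial $\alpha$ by the elements of one $X$-computable well-order. Let $k$ be the length of $F$, and computably enumerate all tuples
$$(w,\delta,m_1,\dots,m_k)\in\omega\times\{+,-\}\times\omega^k.$$
The $n$th tuple proposes the ordinal $\beta$ named by $w$, the sign $\delta$, and a tuple $G$. Here $G$ is obtained from $F$ by replacing the $i$th entry by its $m_i$th child whenever that entry has sign $\delta$. If $w$ names an ordinal with $0<\beta<\alpha$ and no entry of $G$ is $1$, let the $n$th child be $U(\beta,\delta,G)$. Otherwise let it be $1$. Use the same rule at every level.

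To compute the label at a given address, walk down from the root. Keep track of the current ordinal name, the current sign, and $k$ addresses in the original trees of $F$. Each step needs only finitely many queries to the well-order and to those trees. An address lies outside the tree exactly when the walk reaches a leaf early. Thus the term is $X$-computable. ∎

For example, let $F$ consist of $-\langle1,1,\dots\rangle$, which denotes $\omega^*$. There is no $-$-choice from $F$, and the only $+$-choice is $F$. In this case $(*)$ gives $U(\alpha,+,F)\cong\omega^\alpha$.

**Proposition 4.** *Every term of height less than $\omega_1^X$ is equimorphic to an $X$-computable term.*

*Proof.* We use induction on height. The term $1$ is computable. Let $A=\varepsilon\langle A_n\rangle$ have height $\alpha<\omega_1^X$. Apply (W1) to the set of terms of height less than $\alpha$ that embed in no $A_n$. This gives a finite subset $F$ such that, for all terms $C$ of height less than $\alpha$,

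$$
C\text{ omits }F\iff C\preceq A_n\text{ for some }n. \tag{$**$}
$$

By induction, replace the members of $F$ by equimorphic $X$-computable terms. This preserves $(**)$. None of them is $1$, since none embeds in $A_0$.

Let $U=U(\alpha,\varepsilon,F)$. By (i) and $(**)$, every child of $U$ embeds in some $A_n$. By $(**)$ and (ii), every $A_n$ embeds in a child of $U$. Lemma 1 gives $A\approx U$. ∎

This induction does not have to be effective. Each step uses only finitely many earlier terms, whose indices can be written into the program for $U$.

## 4. Proof of the theorem

**Lemma 5.** *Every subset $S$ of a single $\sim_\alpha$-class of an order is equimorphic to a finite, possibly empty, sum of terms of height at most $\alpha$.*

*Proof.* We use induction on $\alpha$. We may assume $\alpha>0$ and $S\ne\emptyset$. For $x\le y$ in $S$, the interval $[x,y]$ meets only finitely many $\sim_\beta$-classes for some $\beta<\alpha$. By induction, every subset of $[x,y]$ is therefore equimorphic to a finite sum of terms of height less than $\alpha$.

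Cut $S$ at a point. By symmetry, it suffices to treat the right-hand piece. If that piece has a greatest element, we are done. Otherwise, cutting it along a cofinal sequence shows that it is equimorphic to a sum $A_0+A_1+\cdots$ of terms of height less than $\alpha$.

By (W2), there is $N$ such that each $A_n$ with $n\ge N$ embeds in infinitely many $A_j$. Placing summands successively, in both directions, gives
$$
A_N+A_{N+1}+\cdots\ \approx\ +\langle A_{N+n}\rangle .
$$
This term has height at most $\alpha$, and only finitely many summands precede it. ∎

**(c) implies (a).** The order $L$ is a finite sum of $\sim_{r(L)}$-classes. By Lemma 5, it is equimorphic to a finite sum of terms of height at most $r(L)<\omega_1^X$. Apply Proposition 4 to each term.

**(a) implies (b).** This is immediate.

**(b) implies (c).** Let $M\approx L$ be hyperarithmetic in $X$, and let $f:L\to M$ be an embedding. Consider finite subsets of $M$ with at least two points. Say that $t$ *refines* $s$ if $t\supseteq s$ and $t$ has a point strictly between any two points of $s$.

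The union of an infinite sequence of successive refinements would be densely ordered. Since $M$ is scattered, refinement is well-founded. Let
$$\rho(s)=\sup\{\rho(t)+1:t\text{ refines }s\}.$$
By boundedness, some $\gamma<\omega_1^X$ exceeds all values of $\rho$.

We claim that $\rho(f[s])\ge\alpha$ whenever $s\subseteq L$ is a finite set of at least two pairwise $\sim_\alpha$-inequivalent points. Argue by induction on $\alpha$, and let $\beta<\alpha$. Infinitely many $\sim_\beta$-classes lie between any two consecutive points of $s$. So we can insert a point in each gap of $s$ to obtain a set $t$ of pairwise $\sim_\beta$-inequivalent points. Then $\rho(f[s])>\rho(f[t])\ge\beta$, which proves the claim.

It follows that all points of $L$ are $\sim_\gamma$-equivalent. Hence $r(L)\le\gamma<\omega_1^X$. ∎

## 5. Proof of Lemma 2

A reader willing to quote Laver's theorem can skip this section. The argument adapts Montalbán's reduction of Fraïssé's conjecture to three-valued colourings [M5]. The device of chaining strategies along an infinite set appears in [EMS]. We use only Lemma 1 and the Galvin–Prikry theorem.

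Suppose $T_i\not\preceq T_j$ whenever $i<j$. Then no $T_i$ is $1$.

A *state* is a pair $(B,i)$, where $B\ne1$ is a term and $i\in\{0,1\}$. The *colour* of $(B,0)$ is $0$, and the colour of $(B,1)$ is the sign of $B$. The allowed *moves* are
$$
(B,0)\to(B,1),\qquad (B,1)\to(C,0)\quad\text{for a child }C\ne1\text{ of }B.
$$
There is no infinite sequence of moves, since every second move lowers the height.

Say that $(B,i)$ *beats* $(A,j)$ if $B\not\preceq A$, except that when $(i,j)=(0,1)$ we require only that $B$ embed in no child of $A$. This relation has two properties.

1. *If $p$ beats $q$ and $q\to q'$, then $p$ beats $q'$.* Write $p=(B,i)$. If $q=(A,0)$, then $B$ embeds neither in $A$ nor in a child of $A$. If $q=(A,1)$, then $B$ embeds in no child of $A$. Either way, $p$ beats $q'$.

2. *If $p$ beats $q$ and they have the same colour, there is a move $p\to p'$ such that $p'$ beats $q$.* If $p=(B,0)$ and $q=(A,0)$, take $p'=(B,1)$. Otherwise $p=(B,1)$ and $q=(A,1)$, where $B\not\preceq A$ and the signs agree. By Lemma 1, some child $C$ of $B$ embeds in no child of $A$. Then $C\neq1$, and we take $p'=(C,0)$.

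Fix a choice $p'=g(p,q)$ in property 2. For infinite $Z\subseteq\omega$, write $Z^-=Z\setminus\{\min Z\}$. Define $p_0(Z)=(T_{\min Z},0)$ and
$$
p_{k+1}(Z)=
\begin{cases}
g\bigl(p_k(Z),p_k(Z^-)\bigr)&\text{if $p_k(Z)$ and $p_k(Z^-)$ have the same colour},\\
p_k(Z)&\text{otherwise.}
\end{cases}
$$

This is well defined because $p_k(Z)$ always beats $p_k(Z^-)$. For $k=0$, that is our assumption on the $T_i$. In the inductive step, $p_{k+1}(Z)$ beats $p_k(Z^-)$ by construction, and hence beats $p_{k+1}(Z^-)$ by property 1.

Since there is no infinite sequence of moves, $p_k(Z)$ is eventually constant. Let $c(Z)$ be its final colour. Each $p_k(Z)$ depends only on the first $k+1$ elements of $Z$, so $c$ is Borel. Moreover, $c(Z)\ne c(Z^-)$ for every $Z$, because equal final colours would cause another move. This contradicts the Galvin–Prikry theorem. ∎

This completes the proof of the theorem.

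## 6. A remark on the word "basis"

In [FRS], $M$ is called a *basis* for $L$ if $M\approx L$ and $\mathrm{DgSp}_\cong(M)=\mathrm{DgSp}_\approx(L)$. Corollary 9 there expresses the equality of spectra proved above by calling $r(L)$ a basis for $L$. Only the equality can be meant, since, for example, $r(\omega)=1\not\approx\omega$.

A sentence after Theorem 7 of [FRS] also asserts that every order has some singleton basis. That stronger assertion is false, as the following argument shows. It is independent of the rest of this paper.

**Proposition 6.** *There is a scattered order $L$ such that no $M\approx L$ satisfies $\mathrm{DgSp}_\cong(M)=\mathrm{DgSp}_\approx(L)$.*

*Proof.* Let $N$ be a countable transitive model of a sufficiently large finite fragment of ZFC, and let $\kappa$ be the $\omega_1$ of $N$. Choose nonzero ordinals $\alpha_0<\alpha_1<\cdots$ cofinal in $\kappa$, and put $L=\cdots+\alpha_1+\alpha_0$. The equimorphism type of $L$ does not depend on the sequence chosen.

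Suppose $M$ is a basis for $L$. Each final segment $[x,\infty)$ of $M$ embeds in a finite sum of the $\alpha_n$, so its order type is an ordinal below $\kappa$. Let $S$ be the set of these ordinals. It is cofinal in $\kappa$, since every $\alpha_n$ embeds in $M$. By Cantor normal form, the final segments of an ordinal have only finitely many order types. So each member of $S$ has finitely many predecessors in $S$, and $S$ has order type $\omega$.

Let $G_0,G_1$ be mutually generic over $N$ for collapsing $\kappa$ to $\omega$. Each $N[G_i]$ contains an order on $\omega$ equimorphic to $L$. That order computes a copy of $M$, so $S\in N[G_i]$. A set of ordinals lying in two mutually generic extensions lies in the ground model [So]. Hence $S\in N$, contradicting the regularity of $\kappa$ in $N$. ∎
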